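\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\E}{\textsf{E}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{{\bf 1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title{A coda to the theme of Schalkwijk and Kailath:\\ optimal feedback codes to within a constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallager and Nakibo\u{g}lu studied the Gaussian channel with ideal feedback and an expected power constraint. They showed that the best error probability below capacity is the reciprocal of a tower of exponentials whose height is asymptotically linear in the block length $n$. Their two bounds on this height differ by an unbounded amount. For a fixed error probability, the best known bounds on the logarithm of the number of messages differ by order $\sqrt{n\ln n}$. Here that logarithm is determined to within an absolute constant, simultaneously for every block length, every signal-to-noise ratio, and every error probability. As a consequence, the height of the tower is determined to within an additive constant, and the second-order term at fixed error probability is an explicit negative multiple of the iterated logarithm $\ln^* n$. At and above capacity, the best error probability is found to within $O(1/n)$.
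\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns fixed-length block codes for the discrete-time memoryless Gaussian channel with ideal feedback, when the \emph{expected} power is at most $S$. Feedback leaves the capacity $C(S)=\frac12\ln(1+S)$ unchanged \cite{Shan}, but it has a dramatic effect on the error probability $P_e$. In 1966, Schalkwijk and Kailath \cite{SK}, \cite{Schalk} obtained a doubly exponential decay in the block length $n$, and Kramer \cite{Kramer} and Zigangirov \cite{Zig} then obtained exponential decay of any fixed order.

Gallager and Nakibo\u{g}lu \cite{GN} showed that the best order grows linearly with $n$; see \cite{Ihara} for related work on other Gaussian channels. To state their result, let $\ln^*x$ be the number of logarithms needed to bring $x$ down to $1$ or less, so that $\ln^*(1/P_e)$ measures the exponential order of $P_e$. Let $\phi(\nu)=\frac{\nu}{2}\ln(1+S/\nu)$. At a rate $0<R<C(S)$, with $a=1-\phi^{-1}(R)$, their bounds say that the best codes satisfy
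\begin{equation}\label{GNbounds}
an-O(1)\ \le\ \ln^*(1/P_e)\ \le\ an+\ln^*n+O(1).
\end{equation}

Truong, Fong and Tan \cite{TFT} considered the opposite regime, in which the error probability is a fixed $\epsilon\in(0,1)$. They combined the scheme of \cite{GN} with the device of sending nothing for a fraction of the messages \cite{Pol}, \cite{Yang}. For the largest number of messages $M^*$, they proved that
\begin{equation}\label{TFTbounds}
-O(\ln\cdots\ln n)\ \le\ \ln M^*-nC\Big(\frac{S}{1-\epsilon}\Big)\ \le\ O(\sqrt{n\ln n}),
\end{equation}
with any fixed number of logarithms on the left. This leaves even the sign of the second-order term open. We know of no improvement to (\ref{GNbounds}) or (\ref{TFTbounds}). Two neighboring problems are better understood. With unlimited bandwidth, Polyanskiy, Poor and Verd\'u \cite{PPV11} showed that a single bit can be sent with zero error at $-1.59$ dB, which settles a question at the end of \cite{GN}. For variable-length codes on discrete memoryless channels, Yavas \cite{Yavas} recently found the second-order term, which is logarithmic.

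The main result here, Theorem \ref{thm:main}, is an explicit expression that differs from $\ln M^*$ by at most an absolute constant, with no restriction on $n$, $S$ or $\epsilon$. It has three consequences. First, the true order in (\ref{GNbounds}) is $an+O(1)$. Second, the middle expression in (\ref{TFTbounds}) equals
\begin{equation}\label{cdef}
-c\Big(\frac{S}{1-\epsilon}\Big)\ln^*n+O(1),\qquad\mbox{where}\quad c(P)=C(P)-\frac{P}{2(1+P)}>0 .
\end{equation}
Third, at a rate exactly equal to capacity, the best error probability is asymptotic to an explicit multiple of $(\ln^*n)/n$.

These results describe an idealized model. The codes need unbounded amplitudes and noiseless feedback (see \cite{KLW}), and the constant in our converse is far too large for numerical use.

We first state the result and explain its form. Achievability is then proved by retuning the constructions of \cite{GN} and \cite{TFT}. The converse, which is the main contribution, comes next. Finally the three consequences are derived.

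\section{The feedback channel and the main result}\label{sec:main}
The message $U$ is uniform on $\{1,\ldots,M\}$. For $1\le i\le n$, the input is $X_i=f_i(U,\Y_1^{i-1})$ and the output is $Y_i=X_i+Z_i$. The noise variables $Z_i$ are $\mathcal N(0,1)$ and are independent of each other and of $U$. The decision $\hat U$ is a function of $\Y_1^n=(Y_1,\ldots,Y_n)$, and $P_e=\Pr(\hat U\ne U)$. The power constraint is
\begin{equation}\label{pc}
\sum_{i=1}^n\E[X_i^2]\le nS .
\end{equation}
Let $M^*=M^*(n,S,\epsilon)$ be the largest $M$ for which some code satisfies (\ref{pc}) and has $P_e\le\epsilon$.

We write $[x]^+=\max\{x,0\}$ and $\ln^+x=\ln\max\{x,1\}$. The $j$-fold iterates of $\exp$ and $\ln^+$ are denoted $g_j$ and $\ln_j$. Thus $\ln^*x$ is the least $j\ge0$ with $\ln_jx\le1$. Given $n$, $S$ and $\epsilon$, let $\ell_j=\ln_j(n/\epsilon)$, and for $0\le j<n$ define
\begin{equation}\label{Pw}
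P_j=\frac{nS}{(1-\epsilon)(n-j)},\qquad
w_j=\begin{cases}\ell_1,& j=0,\\ \big[\ell_{j+1}-\ln(1+P_j)\big]^+,& j\ge1.\end{cases}
\end{equation}
Let $k$ be the smallest $j$ with $w_j\le P_j$, or let $k=n-1$ if there is no such $j$. Finally, put
\begin{equation}\label{Fdef}
P=P_k,\qquad w=\min\{w_k,P\},\qquad F=(n-k)\,C(P)-C(w).
\end{equation}
Note that
\begin{equation}\label{Frange}
(n-k-1)\,C(P)\ \le\ F\ \le\ (n-k)\,C(P).
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that, for all $n\ge1$, $S>0$ and $0<\epsilon<1$,
\begin{equation}\label{main}
F-15\ \le\ \ln\big[(1-\epsilon)\,M^*(n,S,\epsilon)\big]\ \le\ F+K .
\end{equation}
\end{theorem}

Each term has a simple meaning. Nothing is sent for a fraction of the messages close to $\epsilon$, which accounts for the factors $1-\epsilon$. The other messages are sent with error probability $\epsilon/n$. The last $k$ channel uses serve only to reduce the error probability, by one exponential order each. This leaves $n-k$ uses at power $P$ to carry information. The term $C(w)$ pays for the signal spacing that is needed when the last $k$ uses begin. The theorem says that no feedback code improves on this strategy by more than a constant number of nats.

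Throughout, we use the abbreviations
\[
b=1+P,\qquad \rho=\frac{P}{1+P},\qquad \lambda=\frac{1}{2(1+P)},
\]
so that $\lambda P=\frac12-\lambda=\rho/2$ and $c(P)=C(P)-\rho/2$. The density of $\mathcal N(0,\sigma^2)$ is $\xi_{\sigma^2}$, with $\xi=\xi_1$, and $Q(x)=\int_x^\infty\xi(z)\,dz$.

\section{A two-phase strategy with silent messages}\label{sec:ach}
This section proves the first inequality in (\ref{main}). Two known facts are needed.

The first is due to Elias \cite{Elias}; see also \cite[Section II]{GN}. Suppose that the transmitter knows an $\mathcal N(0,1)$ variable. It repeatedly sends the error in the receiver's minimum mean-square estimate of that variable, scaled to have second moment $P'$. After $t$ channel uses the error is $\mathcal N(0,(1+P')^{-t})$.

The second is \cite[Lemma 4.1]{GN}. If $Z\sim\mathcal N(0,1)$, $d\ge4$, and $\langle x\rangle$ is the integer nearest to $x$, then
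\begin{equation}\label{quant}
\E\big[\langle Z/d\rangle^2\big]\le\frac{1.6}{d}\,e^{-d^2/8}.
\end{equation}

\subsection{Choice of parameters}
A code that sends nothing and always decodes to message $1$ supports $\lfloor1/(1-\epsilon)\rfloor$ messages. Hence $(1-\epsilon)M^*\ge\frac12$, and we may assume that $F>14$. Let $n_1=n-k$. Then $w=w_k$, since otherwise $F=0$. Also $n_1P\ge24$, since $F\le n_1P/2$. Define
\[
\delta=\min\Big\{\frac{\epsilon}{n},\frac14\Big\},\qquad
x=\delta+\frac{1}{4+n_1\rho},\qquad
P'=(1-x)P-\frac{6}{n_1},\qquad
S_0=1+\frac{P}{16},
\]
\[
d_0=\sqrt{8(w+3)},\qquad
M_0=\Big\lfloor \frac{2\sqrt{S_0}}{d_0}\,(1+P')^{(n_1-1)/2}\Big\rfloor .
\]
Then $x\le\frac12$, $P'\ge P/4$ and $n_1x\rho\le2$. It follows that
\[
n_1[C(P)-C(P')]\le\frac{n_1xP+6}{2(1+P')}\le 2n_1x\rho+3\le7 .
\]
Since $S_0\ge b/16$ and $d_0^2\le24(1+w)$, we get
\begin{equation}\label{M0}
\ln(M_0+1)\ge F-7-\ln2-\tfrac12\ln24\ge F-10 .
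\end{equation}
By (\ref{Frange}) and $C(P)\ge\rho/2$, we have $n_1\rho\le2F+1$. Also $e^{F-10}\ge2F+6$ for $F>14$. Thus
\begin{equation}\label{M0big}
M_0\ge4+n_1\rho .
\end{equation}

\subsection{The active messages}
Messages $1,\ldots,M_0$ are sent as follows. The first input is a point of a centered $M_0$-PAM signal set with spacing $d_0(1+P')^{-(n_1-1)/2}$, so $X_1^2\le S_0$. In the next $n_1-1$ uses, $Z_1$ is sent by the Elias scheme at power $P'$. The receiver subtracts its estimate of $Z_1$ from $Y_1$ and rounds to the PAM grid, extended indefinitely in both directions. This gives an integer $\hat U_0$ such that $\hat U_0-U$ is distributed as $\langle Z/d_0\rangle$.

The remaining $k$ uses follow the second phase of \cite{GN}, with a larger first step. Let
\[
d_1^2/8=S_0\exp(d_0^2/8),\qquad d_j^2/8=\exp(d_{j-1}^2/8)\quad\mbox{for }j\ge2 .
\]
For $1\le j\le k$, the transmitter sends $X_{n_1+j}=d_j(\hat U_{j-1}-U)$, and the receiver sets $\hat U_j=\hat U_{j-1}-\langle Y_{n_1+j}/d_j\rangle$. Then $\hat U_j-U$ is distributed as $\langle Z/d_j\rangle$. The final decision is $\hat U_k$, or an arbitrary message if $\hat U_k$ is out of range.

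If $k=0$, then $d_0^2/8\ge\ell_1$. If $k\ge1$, then $d_1^2/8\ge be^{w}\ge e^{\ell_{k+1}}\ge\ell_k$, and induction gives $d_k^2/8\ge\ell_1$. In both cases $d_k^2/8\ge3$ as well. Each active message therefore has error probability at most
\[
2Q(d_k/2)\le e^{-d_k^2/8}\le\delta .
\]

By (\ref{quant}), the first step of the second phase has expected energy at most $12.8S_0/d_0\le3S_0$. Step $j\ge2$ has expected energy at most $12.8/d_{j-1}$. These later terms sum to less than $2$, because $d_1\ge12$ and $d_j\ge3d_{j-1}$ for $j\ge2$. The expected energy of each active message is thus at most
\begin{equation}\label{active}
4S_0+2+(n_1-1)P'\le6+n_1P'=(1-x)\frac{nS}{1-\epsilon}.
\end{equation}

\subsection{The silent messages}
Now enlarge the message set to size $M=\lfloor M_0(1-\delta)/(1-\epsilon)\rfloor\ge M_0$, and send zeros for the added messages. The probability of correct decoding is at least $(1-\delta)M_0/M\ge1-\epsilon$. By (\ref{M0big}),
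\[
(1-\epsilon)M\ge M_0(1-\delta-1/M_0)\ge(1-x)M_0 .
\]
Together with (\ref{active}), this shows that (\ref{pc}) holds. It also gives $(1-\epsilon)M\ge\frac25(M_0+1)$, so the first inequality in (\ref{main}) follows from (\ref{M0}).

\section{An upper bound to the number of messages}\label{sec:conv}
Fix a code that satisfies (\ref{pc}). Let $A=\{\hat U=U\}$ and $\alpha=\Pr(A)\ge1-\epsilon$. Martingales and stopping times refer to the $\sigma$-fields $\mathcal F_i$ generated by $U,Z_1,\ldots,Z_i$. Note that $X_i$ is $\mathcal F_{i-1}$-measurable. In this section, all constants implied by $O(\cdot)$ are absolute.

We start from a form of the meta-converse \cite{PPV10}, in which we condition on correct decoding as in \cite{TW}. Call a positive function a \emph{reference density} if its integral is at most $1$. For a reference density $r$ on $\mathbb R^n$, let
\[
J=\ln\frac{\prod_{i=1}^n\xi(Z_i)}{r(\Y_1^n)} .
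\]
The numerator is the density of $\Y_1^n$ given $U$. The decoding regions are disjoint, so $\E[e^{-J}\one_A]\le1/M$. Jensen's inequality then gives
\begin{equation}\label{meta}
\ln(\alpha M)\le\E[J\mid A].
\end{equation}

As in \cite{GN}, the block is cut into two segments for the analysis. The first has length $m$, and $r$ is constructed separately on each. In \cite{GN}, Fano's inequality is applied to the first segment, and the whole energy $nS$ is made available again in the second. Either step costs $\ln^*n$ exponential orders, and both are avoided below. We keep track of the energy through
\[
\cE_t=\lambda\sum_{i=1}^tX_i^2,\qquad W=\E[\cE_m\one_{A^c}] .
\]
Thus $W$ measures the first-segment energy that is wasted on blocks ending in error.

\subsection{The first segment}
For the usual Gaussian reference density, one channel use contributes
\begin{equation}\label{oneuse}
\ln\frac{\xi(Z_i)}{\xi_b(Y_i)}=c(P)+\lambda X_i^2+2\lambda X_iZ_i+\frac{\rho}{2}(1-Z_i^2).
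\end{equation}
The last two terms have mean zero, but their sum over $t$ uses fluctuates by order $\sqrt t$. A code might try to profit from this by giving up when the fluctuation is unfavorable. To do so it must wait $t$ uses before deciding. If it transmits while waiting, it wastes energy of order $t$ whenever it gives up. If it stays silent, it loses $t$ channel uses whenever it continues. Either loss exceeds the gain of order $\sqrt t$.

To make this precise, we tilt the reference density toward output sequences that begin quietly. The end of the quiet period is not a stopping time, and the next lemma deals with that difficulty.

\begin{lemma}\label{lem:mart}
Let $s=1/560$ and $a_t=s\cE_t/14$. Let $H_0=0,H_1,\ldots,H_m$ be a martingale such that $\E[\exp(\pm sH_\tau-a_\tau)]\le1$ for both signs and every stopping time $\tau\le m$. Then, for every random index $T\in\{0,\ldots,m\}$,
\begin{align}
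\big|\E[H_m\one_A]\big|&\le\frac{W}{14}+\frac{\alpha}{s},\label{mart1}\\
\E\big[|H_T|\one_A\big]&\le\frac{\E[\cE_T\one_A]}{14}+\frac{W}{14}+\frac{3\alpha}{s}.\label{mart2}
\end{align}
\end{lemma}

\begin{IEEEproof}
Since $y\le e^y-1$, we have $\E[(\pm sH_m-a_m)\one_{A^c}]\le1-\Pr(A^c)=\alpha$. Since $\E[H_m\one_A]=-\E[H_m\one_{A^c}]$, this gives (\ref{mart1}).

Averaging the hypothesis over the two signs shows that, for every stopping time $\tau\le m$,
\[
\E\big[(\cosh(sH_\tau)-1)e^{-a_\tau}\big]\le\E[1-e^{-a_\tau}]\le\E[\min\{1,a_m\}]\le\alpha+\frac{sW}{14}.
\]
Let $D=\max_t(s|H_t|-a_t)$. For $y\ge2$, let $\tau$ be the first $t$ with $s|H_t|-a_t\ge y$, or $m$ if there is none. The variable in the leftmost expectation is nonnegative, and on $\{D\ge y\}$ it is at least $e^y/2-1\ge e^y/4$. Hence $\Pr(D\ge y)\le4e^{-y}(\alpha+sW/14)$. Integrating over $y\ge2$ gives $\E\big[[D-2]^+\big]\le\alpha+sW/14$. Now (\ref{mart2}) follows from $s|H_T|\le a_T+2+[D-2]^+$.
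\end{IEEEproof}

Let $\theta=\rho^2/8$. Let $T$ be the largest $t\in\{0,\ldots,m\}$ with $\cE_t\le\theta t/10$; this is the end of the quiet period. The two losses described above are measured by
\begin{equation}\label{Delta}
\Delta=\frac{W}{2\alpha}+\frac{\theta}{2}\,\E[T\mid A].
\end{equation}

\begin{lemma}\label{lem:first}
For any $P>0$ and $0\le m\le n$, there is a reference density $r_0$ on $\mathbb R^m$ such that $J_0=\ln\big[\prod_{i\le m}\xi(Z_i)/r_0(\Y_1^m)\big]$ satisfies
\begin{equation}\label{first}
\E[J_0\mid A]\le m\,c(P)+\frac{\E[\cE_m]}{\alpha}-\Delta+10^4 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\kappa=\min\{P,4\}$, and define
\[
\Gamma({\bf y})=\max_{0\le t\le m}\ \sum_{i=1}^t\Big(\frac{\rho}{2}+\theta-\kappa\lambda y_i^2\Big),\qquad
r_0({\bf y})=\frac13\,e^{\Gamma({\bf y})}\prod_{i=1}^m\xi_b(y_i).
\]
We first check that $r_0$ is a reference density. If $Y\sim\mathcal N(0,b)$, then
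\[
2\ln\E\exp\Big[\frac32\Big(\frac{\rho}{2}+\theta-\kappa\lambda Y^2\Big)\Big]
=\frac32\Big(\rho+\frac{\rho^2}{4}\Big)-\ln\Big(1+\frac{3\kappa}{2}\Big)\le0 .
\]
For $\kappa=4$, the inequality holds because $15/8<\ln7$. For $\kappa=P$, it holds because $\ln(1+y)\ge2y/(2+y)$ gives $\ln(1+3P/2)\ge\frac32\rho/(1-\rho/4)$. The maximal inequality for nonnegative supermartingales now shows that, under the density $\prod\xi_b$, the event $\{\Gamma\ge y\}$ has probability at most $e^{-3y/2}$. The mean of $e^\Gamma$ under that density is therefore at most $1+\int_0^\infty e^{-y/2}dy=3$, as required.

Next let $I_i$ be the indicator of $\{\cE_i>\theta i/10\}$, which is $\mathcal F_{i-1}$-measurable. Define the martingales
\[
N_t=2\lambda\sum_{i=1}^tX_iZ_i,\qquad V_t=\frac{\rho}{2}\sum_{i=1}^tI_i(Z_i^2-1).
\]
Both satisfy the hypothesis of Lemma \ref{lem:mart}, in which $a_t=40s^2\cE_t$. For $N$, this holds because $2\lambda\le1$ makes $\exp(\pm sN_t-s^2\cE_t)$ a supermartingale. For $V$, we use $\E[e^{y(Z^2-1)}]\le e^{2y^2}$ for $|y|\le\frac14$, which makes $\exp(\pm sV_t-4s^2\theta\sum_{i\le t}I_i)$ a supermartingale. Considering the last $i\le t$ with $I_i=1$ shows that $\theta\sum_{i\le t}I_i\le10\cE_t$, and the hypothesis follows.

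Taking $t=T$ in the definition of $\Gamma$, and using $\kappa\lambda\le\rho/2$, we get
\[
-\Gamma(\Y_1^m)\le-\theta T+\kappa(\cE_T+N_T)-\frac{\rho}{2}\sum_{i\le T}(1-Z_i^2).
\]
Since $I_i=1$ for $T<i\le m$, we have $\frac{\rho}{2}\sum_{T<i\le m}(1-Z_i^2)=V_T-V_m$. Summing (\ref{oneuse}) therefore gives
\[
J_0-m\,c(P)-\ln3\ \le\ \cE_m+N_m-V_m+|V_T|+4|N_T|+4\cE_T-\theta T .
\]
Multiply by $\one_A$ and take expectations. Apply (\ref{mart1}) to $N_m$ and $V_m$, and (\ref{mart2}) to $N_T$ and $V_T$. The right side becomes at most
\[
\E[\cE_m\one_A]+\frac{W}{2}+\frac{17\alpha}{s}+\E\big[(5\cE_T-\theta T)\one_A\big].
\]
Here $\E[\cE_m\one_A]=\E[\cE_m]-W$ and $5\cE_T\le\theta T/2$. Dividing by $\alpha$ gives (\ref{first}), since $17/s+\ln3<10^4$.
\end{IEEEproof}

With $m=n$ and $P=S/(1-\epsilon)$, this lemma and (\ref{meta}) already replace the right side of (\ref{TFTbounds}) by $O(1)$.

\subsection{The second segment}
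Two things remain to be shown. First, a very reliable decision at time $n$ requires fairly reliable decisions shortly before time $n$. Second, a channel use that ends with a reliable decision carries little information.

Because of the silent messages, the decisions need only be reliable on part of the sample space. We therefore fix an event $G\in\mathcal F_m$ of positive probability, to be chosen later. Conditional on $G$, each $Z_i$ with $i>m$ is still $\mathcal N(0,1)$ and independent of $\mathcal F_{i-1}$. For $m\le i\le n$, let $p_i$ be the least error probability, conditional on $G$, of any decision about $U$ based on $\Y_1^i$. Let $v_i=\ln(1/p_i)\in[0,\infty]$.

Fix $i>m$ and a decision rule that attains $p_i$. For a given value of $\Y_1^{i-1}$, let $x_u=f_i(u,\Y_1^{i-1})$. Let $e_u$ be the probability that the rule does not choose $u$ when $Y_i=x_u+Z_i$. Then $\E[e_U\mid G]=p_i$. For $u\ne u'$, the optimal binary test between two Gaussian densities gives
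\begin{equation}\label{pair}
e_u+e_{u'}\ge2Q\Big(\frac{|x_u-x_{u'}|}{2}\Big)\ge\frac12\exp\Big(-\frac{(x_u-x_{u'})^2}{4}\Big).
\end{equation}
The last step uses $Q(y)\ge\frac14e^{-y^2}$ for $y\ge0$.\footnote{Restrict the integral in Craig's formula \cite{Craig}, $Q(y)=\frac1\pi\int_0^{\pi/2}\exp(-y^2/(2\sin^2t))\,dt$, to $t\ge\pi/4$.} The next lemma is an $M$-ary form of the binary recursion in \cite[Section VI]{GN}.

\begin{lemma}\label{lem:rec}
Suppose that $\E[X_i^2\mid G]\le\Sigma$ for $m<i\le n$, and let $\gamma=\ln(2+\Sigma/2)$. Then
\begin{equation}\label{rec}
v_{n-j}\ge\ln_j(10v_n)-\gamma-3\qquad\mbox{for }1\le j\le n-m .
\end{equation}
\end{lemma}

\begin{IEEEproof}
All probabilities in this proof are conditional on $G$. We first show that $v_i\le\exp(\gamma+v_{i-1})$ for $i>m$, where we may assume that $p_{i-1}>0$. Given $\Y_1^{i-1}$, let $U'$ be an independent copy of $U$. Since $U'$ is a randomized decision based on $\Y_1^{i-1}$, the probability $q=\Pr(U'\ne U)$ is at least $p_{i-1}$. Also $\E[(x_U-x_{U'})^2]$ is twice the mean conditional variance of $X_i$, so it is at most $2\Sigma$. Average (\ref{pair}) over the event $\{U\ne U'\}$ and use Jensen's inequality. This gives
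\[
p_i\ge\frac q4\exp\Big(-\frac{\Sigma}{2q}\Big)\ge\frac{p_{i-1}}{4}\exp\Big(-\frac{\Sigma}{2p_{i-1}}\Big).
\]
Hence $v_i\le v_{i-1}+\ln4+\frac{\Sigma}{2}e^{v_{i-1}}\le\exp(\gamma+v_{i-1})$.

Now let $t_i=v_i+\gamma+3$. Since $\gamma+3\le3e^\gamma$, both $10v_i$ and $t_i$ are at most $e^3\exp(\gamma+v_{i-1})=\exp(t_{i-1})$. Thus $t_{n-1}\ge\ln^+(10v_n)$ and $t_{i-1}\ge\ln^+t_i$, which proves (\ref{rec}).
\end{IEEEproof}

The second step is a packing argument. Messages that are decoded reliably at time $i$ must use widely separated signal points at that time, and few such points have small energy. Define
\[
\psi(v)=\ln\Big(1+6\sqrt{\frac{b}{1+v}}\,\Big).
\]

\begin{lemma}\label{lem:pack}
Let $m<i\le n$, and let $v$ be a finite number with $0\le v\le v_i$. There are reference densities $r_i(\cdot\mid\Y_1^{i-1})$ on $\mathbb R$ and an event $B$ such that $\Pr(B\mid G)\le e^{(7-v)/2}$ and, on the whole sample space,
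\begin{equation}\label{pack}
\ln\frac{\xi(Z_i)}{r_i(Y_i\mid\Y_1^{i-1})}\le\frac{\lambda}{2}X_i^2+\psi(v)+C(v)\one_B .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Given $\Y_1^{i-1}$, call $u$ \emph{reliable} if $v\ge7$ and $e_u\le e^{-v/2}$. Let $B$ be the event that $U$ is not reliable. The bound on $\Pr(B\mid G)$ is trivial for $v<7$, and follows from Markov's inequality for $v\ge7$.

By (\ref{pair}), distinct reliable messages satisfy $(x_u-x_{u'})^2\ge2v-4\ln4\ge1+v$. The sum of a nonnegative unimodal function over points at least $d$ apart is at most its maximum plus $1/d$ times its integral.\footnote{Set aside a point at which the summand is largest. Bound each other summand by the average of the function over the adjacent interval of length $d$ on the side facing that point. These intervals do not overlap.} Since $\lambda/2=1/(4b)$, it follows that
\[
\sum_{u\ {\rm reliable}}e^{-\lambda x_u^2/2}\le1+\sqrt{\frac{4\pi b}{1+v}} .
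\]
Define
\[
r_i(y\mid\Y_1^{i-1})=e^{-\psi(v)}\bigg[\sum_{u\ {\rm reliable}}e^{-\lambda x_u^2/2}\,\xi(y-x_u)+\sqrt{\frac{1+2b}{1+v}}\ \xi_{1+2b}(y)\bigg].
\]
This is a reference density, because $1+2b\le3b$ and $\sqrt{4\pi}+\sqrt3<6$. Outside $B$, keeping only the term $u=U$ gives (\ref{pack}). On $B$, keep only the last term. The Schwarz inequality gives $Y_i^2/(1+2b)\le X_i^2/(2b)+Z_i^2$, so at $y=Y_i$ that term is at least $(1+v)^{-1/2}e^{-\lambda X_i^2/2}\xi(Z_i)$. This again gives (\ref{pack}).
\end{IEEEproof}

\subsection{Combining the segments}
From now on, $k$, $P$ and $w$ are as in (\ref{Fdef}), and $m=n-k-1$. Thus $F=mC(P)+C(P)-C(w)$. It suffices to prove that
\begin{equation}\label{goal}
\ln(\alpha M)\le F+O(1).
\end{equation}
The power constraint gives
\begin{equation}\label{budget}
\frac{\E[\cE_n]}{\alpha}\le\frac{\lambda nS}{1-\epsilon}=(n-k)\frac{\rho}{2}.
\end{equation}
Let $\eta=\E[\cE_n-\cE_m]/\alpha$ be the part of the left side that is spent in the second segment.

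For $0\le j\le k$, choose a finite level $\bar v_j\in[0,v_{n-j}]$. Apply Lemma \ref{lem:pack} at time $n-j$ with $v=\bar v_j$, and call the resulting event $B_j$. Use $r=r_0\prod_{i>m}r_i$ in (\ref{meta}). The terms $\frac{\lambda}{2}X_i^2$ contribute at most $\eta/2$, so (\ref{first}), (\ref{pack}) and (\ref{budget}) give
\begin{equation}\label{master}
\ln(\alpha M)\le mC(P)-\Delta-\frac{\eta}{2}+\sum_{j=0}^k\Big[\psi(\bar v_j)+C(\bar v_j)\Pr(B_j\mid A)\Big]+O(1).
\end{equation}
The term $-\eta/2$ is what prevents a code from gaining by spending much energy in the second segment.

Call the event $G$ \emph{good} if
\begin{equation}\label{good}
\frac{\alpha}{2}\le\Pr(G)\le2\alpha,\qquad
\Pr(A^c\mid G)\le e^{-\ell_1/10},\qquad
(k+1)\,C(\ell_1)\Pr(G^c\mid A)\le1 .
\end{equation}
Such an event predicts, at time $m$, whether the final decision will be correct.

\begin{lemma}\label{lem:good}
If there is a good event $G\in\mathcal F_m$, then (\ref{goal}) holds.
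\end{lemma}

\begin{IEEEproof}
We first define target levels $h_0,\ldots,h_k$. Let $h_k=w$. If $k\ge1$, let $b'=1+P_{k-1}$, so that $b'\ge b/2$, and put
\[
h_0=\ell_1,\qquad h_j=\ell_{j+1}-\ln b'\quad\mbox{for }1\le j\le k-1 .
\]
By the choice of $k$, we have $h_{k-1}=w_{k-1}>P_{k-1}$. Hence $1+h_{k-1}\ge b/2$ and, since $\ell_j$ is nonincreasing in $j$, all $h_j$ with $j<k$ are positive. For $1\le j\le k-1$ we then have $\ell_j=b'e^{h_j}$, so $h_{j-1}\ge b'e^{h_j}-\ln b'\ge e^{h_j}$. This implies $1+h_{j-1}\ge\frac32(1+h_j)$, and therefore
\begin{equation}\label{geom}
\sum_{j<k}\sqrt{\frac{b}{1+h_j}}\le\frac{\sqrt2}{1-\sqrt{2/3}}<8 .
\end{equation}

Next we show that the code nearly reaches these levels. By (\ref{good}), $10v_n\ge\ell_1\ge h_0$. Also $\E[X_i^2\mid G]\le2\eta/\lambda=4b\eta$ for $i>m$. Lemma \ref{lem:rec} thus applies with $\gamma\le\ln[2b(1+\eta)]$. Together with $v_{n-j}\ge0$, it gives
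\[
v_{n-j}\ge h_j-5-\ln(1+\eta)\qquad\mbox{for }1\le j\le k .
\]
Choose $\bar v_j=\min\{v_{n-j},h_j\}$, and let $\Lambda=10+\ln(1+\eta)$. Then, for $0\le j\le k$,
\begin{equation}\label{levels}
\bar v_j\le\ell_1,\qquad 1+h_j\le\Lambda(1+\bar v_j).
\end{equation}

It remains to bound the sum in (\ref{master}). By (\ref{good}),
\[
\Pr(B_j\mid A)\le\Pr(G^c\mid A)+2e^{(7-\bar v_j)/2},
\]
and the terms containing $\Pr(G^c\mid A)$ contribute at most $1$ in total. Both $\psi(v)$ and $C(v)e^{-v/2}$ are $O(\sqrt{b/(1+v)})$. By (\ref{geom}) and (\ref{levels}), the remaining terms with $j<k$ therefore sum to $O(\sqrt\Lambda)$. For $j=k$, the product $C(\bar v_k)e^{-\bar v_k/2}$ is bounded, and $1+w\le b$ gives
\[
\psi(\bar v_k)\le\ln\Big(1+6\sqrt{\frac{\Lambda b}{1+w}}\,\Big)\le C(P)-C(w)+\ln(1+6\sqrt\Lambda).
\]
Thus $\ln(\alpha M)\le F-\eta/2+O\big(\sqrt{10+\ln(1+\eta)}\big)$. The last two terms have a sum that is bounded above over all $\eta\ge0$.
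\end{IEEEproof}

If $\epsilon\le1/(2n)$, then $\alpha\ge\frac12$ and $\ell_1\le2\ln(1/\epsilon)$. The whole sample space is then a good event, and (\ref{goal}) is proved.

\subsection{Larger error probabilities}
Now let $\epsilon>1/(2n)$, so that $\ell_1\le\ln(2n^2)$. Since $\ln^+y\le[y-1]^+$, we have $\ell_{j+1}=0$ for $j\ge\ell_1$, and hence $k\le\ell_1+1$. We also have $w\le\ell_1$. If $k\ge1$, then $P\le2P_{k-1}<2w_{k-1}\le2\ell_1$. Let $n_0\ge16$ be a sufficiently large absolute constant. There are three cases.

\emph{Case 1: $n\le n_0$ or $\Delta\ge n^{1/4}$.} Take $G$ to be the whole space and take every $\bar v_j=0$ in (\ref{master}). Since $\psi(0)\le C(P)+\ln7$,
\[
\ln(\alpha M)\le F+kC(P)+C(w)+(k+1)\ln7-\Delta+O(1)\le F+O(\ln^2(2n))-\Delta ,
\]
and (\ref{goal}) follows.

\emph{Case 2: $n>n_0$ and $\rho^2\le n^{-1/2}$.} Here $\rho\le\frac12$, so $w\le P\le1$ and $c(P)=\frac12\sum_{j\ge2}\rho^j/j\le\rho^2$. Apply Lemma \ref{lem:first} with the entire block as the first segment. By (\ref{meta}) and (\ref{budget}),
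\[
\ln(\alpha M)\le n\,c(P)+(n-k)\frac{\rho}{2}+O(1)=F+k\,c(P)+C(w)+O(1).
\]
Since $k\,c(P)=O(n^{-1/2}\ln n)$ and $C(w)\le C(1)$, this gives (\ref{goal}).

\emph{Case 3: $n>n_0$, $\Delta<n^{1/4}$ and $\rho^2>n^{-1/2}$.} In this case the errors nearly coincide with the blocks on which little energy is used.\footnote{The corresponding feature of optimal variable-length codes is an early-stopping branch; see \cite[Theorem 2]{Yavas}.} Let $G=\{\cE_m>\theta m/10\}$. For large $n_0$ we have $m\ge n/2$, so $\theta m\ge\sqrt n/16$. Outside $G$ we have $T=m$. Markov's inequality and (\ref{Delta}) therefore give
\[
\Pr(G^c\mid A)\le\frac{2\Delta}{\theta m}\le32\,n^{-1/4},\qquad
\Pr(G\cap A^c)\le\frac{10W}{\theta m}\le320\,\alpha\,n^{-1/4}.
\]
For large $n_0$, these bounds give $\alpha/2\le\Pr(G)\le2\alpha$ and
\[
\Pr(A^c\mid G)\le640\,n^{-1/4}\le(2n^2)^{-1/10}\le e^{-\ell_1/10}.
\]
The last condition in (\ref{good}) also holds, since $(k+1)C(\ell_1)=O(\ln^2n)$. Thus $G$ is good, and Lemma \ref{lem:good} gives (\ref{goal}).

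This completes the proof of Theorem \ref{thm:main}.

\section{The exponential order and the second-order term}\label{sec:cor}
In this section $S$ is fixed, and implied constants may depend on $S$ and on the other parameters declared to be fixed. Let $P_e^*(n,M)$ be the infimum of $P_e$ over all codes that satisfy (\ref{pc}) and have at least $M$ messages.

We first locate $k$. Let $L=\ln^*(n/\epsilon)$, and note that $\ln^*(2y)\le\ln^*y+1$ because $2y\le e^y$. If $w_k\le P$, then $\ell_{k+1}\le2P$. If $k\ge1$, then $\ell_k\ge w_{k-1}>P/2>0$, so $L=k+\ln^*\ell_k$. Therefore
\begin{align}
L&\le k+\ln^*P+2\qquad\mbox{if }w_k\le P,\label{loc1}\\
L&\ge k+\ln^*P-1\qquad\mbox{if }k\ge1.\label{loc2}
\end{align}

\subsection{Rates below capacity}
\begin{corollary}\label{cor:order}
Fix $R_0<C(S)$. For $2\le M\le e^{nR_0}$, let $\nu=\phi^{-1}(\frac1n\ln M)$. Then, uniformly in $n$ and $M$,
\begin{equation}\label{order}
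\ln^*\frac{1}{P_e^*(n,M)}=n(1-\nu)+\ln^*\frac1\nu+O(1).
\end{equation}
In particular, fix $0<R<C(S)$ and let $a=1-\phi^{-1}(R)$. There is an integer $\beta$ such that, for all large $n$,
\[
\frac{1}{g_{\lceil an\rceil+\beta}(1)}\ \le\ P_e^*\big(n,\lceil e^{nR}\rceil\big)\ \le\ \frac{1}{g_{\lceil an\rceil-\beta}(1)} .
\]
\end{corollary}

\begin{IEEEproof}
For $0<x\le n$, define
\[
\Phi(x)=xC(nS/x),\qquad\chi(x)=n-x+\ln^*(n/x),
\]
and let $\Phi(0)=0$. With $y=n\nu$, we have $\Phi(y)=\ln M$, and the right side of (\ref{order}) is $\chi(y)+O(1)$. Note that $\Phi'(x)=c(nS/x)\ge c(S)>0$. The function $\chi$ is decreasing, and
\begin{equation}\label{lip}
|\chi(x)-\chi(y)|\le2|x-y|+O(1)\qquad\mbox{for }1\le x\le n .
\end{equation}
Indeed, $\chi$ falls by at most $2$ on each unit interval in $[1,n]$. If $y<1$, then $\ln2\le\Phi(y)\le\frac12\sqrt{nSy}$ gives $1/y=O(n)$, so $\chi(y)=\chi(1)+O(1)$.

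Apply Lemma \ref{lem:rec} with $m=0$, $j=n$, $\Sigma=nS$ and $G$ the whole space. Since $v_0\le\ln2$, every code with at least two messages has $P_e>0$ and
\begin{equation}\label{two}
\ln^*(1/P_e)\le\chi(1)+O(1).
\end{equation}
We may therefore assume that $n$ is large. Note that $\chi(y)\ge n-y\ge n(1-\phi^{-1}(R_0))$.

For $\epsilon\le1/n$, write $x=n-k$. Then $L=\ln^*(1/\epsilon)+O(1)$ and $k+\ln^*P=\chi(x)+O(1)$. Also $xC(P)\le\Phi(x)+1$ and $(x-1)C(P)\ge\Phi(x-1)-\frac12$. Theorem \ref{thm:main} and (\ref{Frange}) thus give
\begin{equation}\label{sandwich}
\Phi(x-1)-O(1)\le\ln M^*(n,S,\epsilon)\le\Phi(x)+O(1).
\end{equation}

To bound the order from above, take a code with at least $M$ messages and let $\epsilon$ be its error probability. If $\epsilon>1/n$, then $\ln^*(1/\epsilon)\le\chi(y)$ for large $n$. Otherwise, (\ref{sandwich}) gives $x\ge y-O(1)$. We also have $\ln^*(1/\epsilon)\le\chi(x)+O(1)$. This follows from (\ref{loc1}) if $w_k\le P$, and from (\ref{two}) if $w_k>P$, since then $x=1$. By monotonicity and (\ref{lip}), $\chi(x)\le\chi(y)+O(1)$, as required.

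To bound the order from below, take $\epsilon=1/g_h(1)$, where $h=\lfloor\chi(y)\rfloor-\beta$ and $\beta$ is a large constant integer. For large $n$ we have $\epsilon\le1/n$. If $k\ge1$, then (\ref{loc2}) gives $\chi(x)\le\chi(y)-\beta+O(1)$. Monotonicity and (\ref{lip}) then give $x-y\ge\beta/2-O(1)$. If $k=0$, the same inequality holds for large $n$, because $x=n$. For large enough $\beta$, (\ref{sandwich}) now gives $M^*\ge M$. Thus $P_e^*\le\epsilon$, which proves (\ref{order}).

The last assertion follows because $\nu=\phi^{-1}(R)+O(1/n)$ when $M=\lceil e^{nR}\rceil$.
\end{IEEEproof}

For fixed $M$, the right side of (\ref{order}) is $n+\ln^*n+O(1)$. Thus the term $\ln^*n$ in (\ref{GNbounds}) is present when the number of messages is fixed, but is absent at every positive rate below capacity.

\subsection{Nonvanishing error probability}
\begin{corollary}\label{cor:second}
Fix $\epsilon_0<1$. Uniformly for $1/n\le\epsilon\le\epsilon_0$,
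\[
\ln M^*(n,S,\epsilon)=nC\Big(\frac{S}{1-\epsilon}\Big)-c\Big(\frac{S}{1-\epsilon}\Big)\ln^*n+O(1).
\]
\end{corollary}

\begin{IEEEproof}
Here $L=\ln^*n+O(1)$, and (\ref{loc2}) gives $k\le L+1$. For large $n$, it follows that $P$ is bounded and that $k<n-1$, so $w_k\le P$. Then (\ref{loc1}) gives $k=\ln^*n+O(1)$, and $C(w)=O(1)$. Recall that $P_0=S/(1-\epsilon)$. On $[n-k,n]$, the function $xC(nP_0/x)$ has derivative $c(nP_0/x)=c(P_0)+O(k/n)$. Hence $F=nC(P_0)-k\,c(P_0)+O(1)$, and Theorem \ref{thm:main} completes the proof.
\end{IEEEproof}

\subsection{Rates at and above capacity}
\begin{corollary}\label{cor:above}
Fix $R\ge C(S)$ and let $P_R=e^{2R}-1$. Then
\[
P_e^*\big(n,\lceil e^{nR}\rceil\big)=1-\frac{S}{P_R}+\frac{2S(1+P_R)\,c(P_R)}{P_R^2}\cdot\frac{\ln^*n}{n}+O\Big(\frac1n\Big).
\]
\end{corollary}

\begin{IEEEproof}
For a constant $\beta$, define $\epsilon_+$ and $\epsilon_-$ by
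\[
\frac{S}{1-\epsilon_\pm}=P_R+\frac{2(1+P_R)}{n}\big[c(P_R)\ln^*n\pm\beta\big].
\]
Both have the stated expansion. Since $\ln^*n\to\infty$, both lie in $[1/n,\,1-S/(2P_R)]$ for large $n$. Corollary \ref{cor:second} then gives $\ln M^*(n,S,\epsilon_\pm)=nR\pm\beta+O(1)$, where for large $n$ the implied constant does not depend on $\beta$. For large enough $\beta$, it follows that $\epsilon_-\le P_e^*\le\epsilon_+$.
\end{IEEEproof}

At $R=C(S)$ we have $P_R=S$, and the corollary becomes
\[
P_e^*=\Big[\frac{(1+S)\ln(1+S)}{S}-1\Big]\frac{\ln^*n}{n}+O\Big(\frac1n\Big).
\]

\section{Conclusions}
The two-phase strategy of Gallager and Nakibo\u{g}lu, with suitable parameters and with silent messages added, comes within an absolute constant number of nats of the best feedback code. This holds for every block length, signal-to-noise ratio and error probability. It fixes the exponential order below capacity to within an additive constant, and it identifies the second-order term for nonvanishing error probability.

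Both conclusions have the same cause: each exponential order of reliability costs one channel use. Even when $\epsilon$ is fixed, errors on blocks sent at full power waste energy, so those blocks must be decoded with error probability close to $1/n$. That takes $\ln^*n+O(1)$ channel uses, each worth $c(P)$ nats.

We have not determined the bounded remainder in (\ref{main}), and we have made no attempt to make $K$ small. It remains open whether the remainder has a simple asymptotic form.

\end{document}
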